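\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{{\rm O}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Eigenvalue Spacings at the Hard Edge]
{The Distribution of the Eigenvalue Spacings at the Hard Edge of the Laguerre $\beta$ Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the $k$-th eigenvalue spacing at the hard edge of the Laguerre $\beta$ ensemble is evaluated, for all $\beta>0$, $a>-1$ and $k\geq1$, in terms of joint moments of a random entire function. These moments are characterised through a linear boundary value problem, which takes the place of the Painlev\'e III$'$ system known for $\beta=2$, $k=1$. The joint density of the smallest eigenvalues at finite size $N$ is expanded to all orders in $(N+a/\beta)^{-2}$, and every term is shown to be a differential operator with polynomial coefficients applied to the limit. The large spacing asymptotics are found, including the constant. The same analysis proves Forrester's conjecture on the hard edge gap probabilities and determines the constant left open by Ram\'irez, Rider and Zeitouni.
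\end{abstract}

\subjclass[2020]{60B20, 33E17, 41A60, 17B68}
\keywords{random matrices, eigenvalue spacing, hard edge, finite size corrections, loop equations}
\maketitle

\section{Introduction}

Let $\beta>0$ and $a>-1$, and write $\kappa:=\beta/2$. The Laguerre $\beta$ ensemble ${\rm L}\beta{\rm E}_{N,a}$ has the probability density function (p.d.f.)
\begin{equation}\label{pdf}
 \frac1{Z_{N,a}}\prod_{j=1}^N\lambda_j^ae^{-\kappa\lambda_j}
 \prod_{1\leq i<j\leq N}|\lambda_j-\lambda_i|^\beta ,\qquad \lambda_1,\ldots,\lambda_N>0,
\end{equation}
where, by the Selberg integral \cite[Ch.~4]{Fo10},
\begin{equation}\label{norm}
 Z_{N,a}=N!\,\kappa^{-N(a+1)-\kappa N(N-1)}
 \prod_{j=0}^{N-1}\frac{\Gamma((j+1)\kappa)\Gamma(a+1+j\kappa)}{\Gamma(\kappa)} .
\end{equation}
For $\beta=1,2,4$ it describes real, complex and quaternion Wishart matrices, and for every $\beta$ it has a bidiagonal model \cite{DE}. Its smallest eigenvalues arise in the study of condition numbers, of Dirac spectra and of low zeros of $L$-functions; see the review \cite{FRSb}.

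Order the eigenvalues increasingly and scale them by
\begin{equation}\label{scale}
 x_j:=4M\lambda_j,\qquad M:=N+a/\beta .
\end{equation}
Let $p_{N,k}$ be the joint p.d.f.\ of $x_1<\cdots<x_k$, let $A_{N,k}(z)$ be the p.d.f.\ of the $k$-th spacing $x_{k+1}-x_k$, and let $E_N(k;s)$ be the probability that exactly $k$ of the $x_j$ lie in $(0,s)$. Omitting the index $N$ denotes the hard edge limit $N\to\infty$.

For $\beta=2$, Tracy and Widom \cite{TW} evaluated $E(0;s)$ by a Painlev\'e transcendent. Forrester and Witte \cite[Prop.~5.8]{FW} then evaluated the first spacing distribution $A_1(z)$ by a Painlev\'e III$'$ transcendent and its Lax pair. They also gave a large $z$ form containing a constant which their method could not supply. Related distributions for $\beta=2$ were later treated in \cite{ACZ,CD}. For general $\beta$, Ram\'irez and Rider \cite{RR} proved that $x_1,x_2,\ldots$ converge in distribution.

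Two finer questions have been answered only in special cases. The first concerns finite size corrections. With the scaling (\ref{scale}), the error in $E_N(0;s)$ is $\OO(N^{-2})$ if $\beta=2$ \cite{Bo16}, or if $a$ is an integer \cite{FT}. Corrections to the spectral density for $\beta=1,2,4$ are computed in \cite{FRSa}. Bornemann \cite{Bo24} discovered that soft edge corrections can be written as differential operators applied to the limit law. At the hard edge of the Jacobi ensemble, Forrester, Rahman and Shen \cite{FRSb} obtained expansions in even powers when $\beta$ is even. They found such operators for the first two corrections at $\beta=2$ and for the first at $\beta=1,4$, and conjectured the first operator for all $\beta$.

The second question concerns large gaps. Forrester \cite{Fo94,Fo13} found the large $s$ form of $E(0;s)$ for integer $a$, and conjectured that of $E(k;s)$ in general. For $\beta=2$ the constant in $E(0;s)$ was established in \cite{Eh,DKV}. For general $\beta$ and $a$, the form of $E(0;s)$ was proved in \cite{RRZ} up to the constant, whose value was posed there as an open problem.

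Here we extend the evaluation of \cite{FW} to all $\beta$ and $k$, and answer both questions for all $\beta$, $a$ and $k$. Put
\begin{gather}
 W_k(x):=\prod_{j=1}^kx_j^a\prod_{1\leq i<j\leq k}(x_j-x_i)^\beta,\qquad
 d_k:=k(a+1)+\kappa k(k-1),\nonumber\\
 c_k:=\frac{(\kappa^2/4)^{d_k}\,\Gamma(\kappa)^k}{\prod_{j=0}^{2k-1}\Gamma(a+1+j\kappa)},\qquad
 h(q):=\frac{q(q+2-\beta)}{2\beta},\qquad \sigma(q):=\frac{q(q+1-\kappa)}{\beta}.\label{defs}
\end{gather}
We show that, with $s=x_k+z$,
\begin{equation}\label{Ak}
 A_k(z)=c_{k+1}\int_{0<x_1<\cdots<x_k}W_{k+1}(x,s)\,e^{-\beta s/8}\,
 \EE\Big[\zeta(s)^a\prod_{j=1}^k\zeta(s-x_j)^\beta\Big]dx .
\end{equation}
Here $\zeta$ is the explicit functional (\ref{BM}) of one Brownian motion, with parameter $Q=a+(k+1)\beta$. At finite size we prove the complete expansion
\begin{equation}\label{intro_exp}
 p_{N,k}\sim p_k+M^{-2}\cD_1p_k+M^{-4}\cD_2p_k+\cdots ,
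\end{equation}
with remainders which can be integrated to give the expansion of $A_{N,k}$. Each $\cD_j$ is a polynomial in the operators
\[
 D_rf:=\sum_{i=1}^k\frac{\partial}{\partial x_i}\big(x_i^{r+1}f\big),\qquad r\geq0,
\]
and the first is
\begin{equation}\label{D1}
 \cD_1=-\frac1{6\beta}\Big(D_0^2+(2h(a)-1)D_0+\frac\beta8D_1\Big).
\end{equation}
Finally we find the large $z$ form of $A_k(z)$ and the large $s$ form of $E(k;s)$, with their constants. In the case $\beta=2$, $k=1$ the first of these reads
\begin{equation}\label{tail2}
 A_1(z)=\frac{G(a+2)}{4(2\pi)^{a/2+1}}\,z^{-(a+2)^2/4}\,e^{-z/4+(a+2)\sqrt z}\big(1+\OO(z^{-1/2})\big),
\end{equation}
where $G$ is the Barnes function. This supplies the constant missing from \cite{FW}, and corrects the power of $z$ given there. The parameters $\beta,a,k$ are fixed throughout, and the Jacobi ensemble is not considered.

In Section 2 the distributions are reduced to averages of characteristic polynomials, which are estimated uniformly in the matrix size. Section 3 gives a difference equation in the size and a differential equation in the positions. In Section 4 the former shows that an expansion exists, and the latter identifies its terms (see Proposition \ref{main} and Corollary \ref{spacing}). Section 5 treats large spacings and large gaps (see Propositions \ref{tailA} and \ref{tailE}).

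\section{The Deformed Laguerre Weight}

\subsection{Reduction to an Average}
Fix $Q>-1$, and let $\EE_n$ denote the average in ${\rm L}\beta{\rm E}_{n,Q}$. For this ensemble put $M=n+Q/\beta$, $\tau=1/(4M)$ and $\xi_i=\lambda_i/\tau$. We always take $n$ large, so in particular $M\geq2$ and $n/2\leq M\leq2n$. For $y\geq0$ define
\begin{equation}\label{zeta}
 \zeta(y):=\prod_i\Big(1+\frac y{\xi_i}\Big),\qquad u_i(y):=\frac y{\xi_i+y},\qquad
 X_r(y):=\sum_iu_i(y)^r .
\end{equation}
Note that $0\leq X_r\leq X_1$. Given \emph{positions} $y_1,\ldots,y_m\geq0$ and real \emph{charges} $q_1,\ldots,q_m$, set
\begin{equation}\label{Psi}
 F:=\prod_{j=1}^m\zeta(y_j)^{q_j},\qquad
 \Psi_n(y;q):=e^{\tau\sum_jq_jy_j/2}\,\EE_nF .
\end{equation}
Constants $C$, and those implied by $\OO$, may depend on $\beta$, $Q$, the charges and the order of a moment or expansion. They never depend on $n$ or on the positions.

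The following reduction uses the shift of the integration variables employed in \cite{Fo94,FW}.

\begin{proposition}\label{reduce}
Let $n=N-k$ and $Q=a+k\beta$, so that the two definitions of $M$ agree. Put
$\Xi_n(x;s):=\Psi_n(s,s-x_1,\ldots,s-x_k;a,\beta,\ldots,\beta)$. Then
\begin{align}
 p_{N,k}(x)&=c_{N,k}W_k(x)e^{-\kappa x_k/4}\,\Xi_n(x;x_k),\label{pNk}\\
 E_N(k;s)&=c_{N,k}e^{-\kappa s/4}\int_{0<x_1<\cdots<x_k<s}W_k(x)\,\Xi_n(x;s)\,dx .\label{ENk}
\end{align}
The constant $c_{N,k}$ has an asymptotic expansion in powers of $M^{-2}$. With $H:=h^2-h$, it begins
\begin{equation}\label{cNk}
 c_{N,k}=c_k\Big(1-\frac{H(Q)-H(a)}{6\beta M^2}+\cdots\Big).
\end{equation}
\end{proposition}
\begin{proof}
In (\ref{pdf}) fix $k$ eigenvalues at $\tau x_1,\ldots,\tau x_k$, integrate the others over $(\tau s,\infty)$, and shift these by $\tau s$. The resulting density in $x$ is
\[
 c_{N,k}W_k(x)e^{-\kappa\tau(ns+\sum_jx_j)}\,\EE_n\Big[\zeta(s)^a\prod_j\zeta(s-x_j)^\beta\Big],
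 \qquad c_{N,k}:=\tau^{d_k}\frac{N!\,Z_{n,Q}}{n!\,Z_{N,a}} .
\]
The exponential in (\ref{Psi}) equals $e^{\tau Qs/2-\kappa\tau\sum_jx_j}$, and $\kappa\tau n+\tau Q/2=\kappa/4$. This gives (\ref{pNk}) and (\ref{ENk}). By (\ref{norm}), with $w=\kappa M$ and $\delta_j=(a+j\beta)/2$,
\[
 c_{N,k}=c_k\prod_{j=0}^{k-1}\frac{\Gamma(w+1+\delta_j)}{w^{1+2\delta_j}\Gamma(w-\delta_j)} .
\]
The Bernoulli polynomials satisfy $B_r(1+\delta)=(-1)^rB_r(-\delta)$. So Stirling's series for the logarithm of the $j$-th factor is
\[
 -\sum_{l\geq1}\frac{B_{2l+1}(1+\delta_j)}{l(2l+1)w^{2l}} .
\]
With $b=2\delta_j$ its first term is $-b(b+1)(b+2)/(6\beta^2M^2)$. Since $H(b+\beta)-H(b)=b(b+1)(b+2)/\beta$, the sum over $j$ telescopes to (\ref{cNk}).
\end{proof}

\subsection{Inequalities and Bounds}
For $s>0$ and $q<Q+1$ write
\[
 \langle f\rangle:=\EE_n[\zeta(s)^qf]\big/\EE_n\zeta(s)^q,\qquad t:=\tau s .
\]
This is the average for the deformed Laguerre weight $\lambda^{Q-q}(\lambda+t)^qe^{-\kappa\lambda}$. Put
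\[
 R:=\sqrt{t^2+4nt},\qquad \mu:=(R-t)/2 ,
\]
so that $\mu^2+t\mu=nt$ and $\mu\leq\sqrt s$. We test the loop equations against high powers, an idea used for local laws in \cite{BMP}. In the present setting every $X_r$ is positive, and this makes the argument short.

\begin{lemma}\label{loop}
Write $X_r=X_r(s)$. For each $p\geq1$ and all $s>0$,
\begin{equation}\label{conc}
 \langle|X_1-\mu|^p\rangle\leq C .
\end{equation}
For $s\geq1$,
\begin{equation}\label{mean}
 \langle X_1\rangle=\mu-\frac{Q\mu}{\kappa R}-\frac{(1-\kappa-q)nt}{\kappa R^2}+\OO(R^{-1}).
\end{equation}
\end{lemma}
\begin{proof}
Here $u_i=t/(\lambda_i+t)$. We integrate by parts along the vector fields $\sum_i\lambda_iu_i^r\,\partial/\partial\lambda_i$ for $r=1,2$. Their flows preserve positivity and order, so there are no boundary terms. Using
\[
 \lambda\frac{du}{d\lambda}=u^2-u,\qquad
 \frac{\lambda_iu_i-\lambda_ju_j}{\lambda_i-\lambda_j}=u_iu_j,\qquad
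 \frac{\lambda_iu_i^2-\lambda_ju_j^2}{\lambda_i-\lambda_j}=u_iu_j(u_i+u_j-1),
\]
we obtain, for any polynomial $f$,
\begin{equation}\label{LE}
 \langle S_1f(X_1)\rangle=\langle(X_2-X_3)f'(X_1)\rangle,\qquad\langle S_2\rangle=0,
\end{equation}
where
\begin{align*}
 S_1&=\kappa(X_1^2+tX_1-nt)+QX_1+(1-\kappa-q)X_2,\\
 S_2&=\kappa(2X_1X_2+tX_2-X_1^2-tX_1)+(Q-1+\kappa)X_2+(2-2\kappa-q)X_3 .
\end{align*}
Put $\delta=X_1-\mu$ and $\Omega=X_1+\mu+t=R+\delta$. Then $S_1=\kappa\delta\Omega+\OO(X_1)$.

Taking $f=1$ and applying Jensen's inequality gives $\langle\delta\rangle\langle\Omega\rangle\leq C\langle X_1\rangle$. Hence $\langle X_1\rangle\leq\mu+C$. Taking $f=\delta^{2p-1}$, with $p$ a positive integer, gives
\[
 \kappa\langle\Omega\delta^{2p}\rangle\leq C\big\langle X_1(|\delta|^{2p-1}+\delta^{2p-2})\big\rangle
 \leq\tfrac\kappa2\langle X_1\delta^{2p}\rangle+C'\langle X_1\rangle .
\]
Since $X_1\leq\Omega$, it follows that $\langle\Omega\delta^{2p}\rangle\leq C(1+\mu)$. We now use $\Omega\geq\mu$ if $\mu\geq1$, and $\Omega\geq|\delta|$ if $\mu<1$. This proves (\ref{conc}).

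For $s\geq1$ we have $R^2\geq1/2$, and so $\langle X_1\rangle=\OO(R)$ and $\langle|\delta|\Omega\rangle=\OO(R)$. Also
\[
 S_2=\kappa(RX_2-nt+2\delta X_2-\delta\Omega)+\OO(X_1).
\]
Therefore $\langle X_2\rangle=nt/R+\OO(1)$. Substituting this into
\[
 0=\langle S_1\rangle=\kappa R\langle\delta\rangle+\kappa\langle\delta^2\rangle+Q\langle X_1\rangle+(1-\kappa-q)\langle X_2\rangle
\]
gives (\ref{mean}).
\end{proof}

\subsection{Moments of the Characteristic Polynomial}
The error in (\ref{mean}) is integrable against $dt/t$ up to $t=\infty$, where the average is known exactly. This way of fixing a constant was used for $\beta=2$ in \cite{DIK,DKV}.

\begin{proposition}\label{unif}
Let $q<Q+1$ and write $t=4n\sinh^2\theta$ with $\theta>0$. Uniformly in $n$ and in $s\geq1$,
\begin{multline}\label{unif_eq}
 \log\EE_n\zeta(s)^q=\log\frac{Z_{n,Q-q}}{Z_{n,Q}}+qn(\log n+2\theta-e^{-2\theta})\\
 -\frac{q(1-\kappa-q)}\beta\log\tanh\theta-\frac{2qQ}\beta\log(1-e^{-2\theta})+\OO(s^{-1/2}).
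\end{multline}
\end{proposition}
\begin{proof}
We have $t\partial_t\log\EE_n\zeta(s)^q=q\langle X_1\rangle$. Also $t^{-qn}\EE_n\zeta(s)^q\to Z_{n,Q-q}/Z_{n,Q}$ as $t\to\infty$ with $n$ fixed. Thus
\[
 \log\EE_n\zeta(s)^q=\log\frac{Z_{n,Q-q}}{Z_{n,Q}}+qn\log t+q\int_t^\infty\big(n-\langle X_1\rangle\big)\frac{dt}t .
\]
Insert (\ref{mean}). Since $R=2n\sinh2\theta$, $\mu=n(1-e^{-2\theta})$ and $dt/t=2\coth\theta\,d\theta$, we find
\begin{gather*}
 n\log t+\int_t^\infty(n-\mu)\frac{dt}t=n(\log n+2\theta-e^{-2\theta}),\\
 \int_t^\infty\frac\mu R\,\frac{dt}t=-\log(1-e^{-2\theta}),\qquad
 \int_t^\infty\frac{nt}{R^2}\,\frac{dt}t=-\tfrac12\log\tanh\theta .
\end{gather*}
The error is bounded by a multiple of $\int_t^\infty dt/(tR)\leq(nt)^{-1/2}=\OO(s^{-1/2})$.
\end{proof}

For $q>-1$, Stirling's formula shows that the limit
\begin{equation}\label{G}
 G_\beta(q):=\lim_{n\to\infty}\Big(\frac{\kappa n}e\Big)^{qn}n^{\sigma(q)}
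 \prod_{j=0}^{n-1}\frac{\Gamma(1+j\kappa)}{\Gamma(q+1+j\kappa)}
\end{equation}
exists and is positive. It also gives $G_\beta(0)=1$ and
\begin{equation}\label{Grec}
 \frac{G_\beta(q+1)}{G_\beta(q)}=\frac{\Gamma((q+1)/\kappa)}{\sqrt{2\pi}},\qquad
 \frac{G_\beta(q+\kappa)}{G_\beta(q)}=\frac{\Gamma(q+1)}{\sqrt{2\pi}\,\kappa^{q+1/2}} .
\end{equation}
In terms of the Barnes double gamma function, normalised as in \cite{Fo13},
\[
 G_\beta(q)=\frac{\Gamma_2(1/\kappa;1,1/\kappa)}{\Gamma_2((q+1)/\kappa;1,1/\kappa)},\qquad
 G_2(q)=\frac{G(q+1)}{(2\pi)^{q/2}} .
\]
Indeed both sides equal $1$ at $q=0$, obey the first recurrence in (\ref{Grec}), and have third logarithmic derivative $2\sum_{j,l\geq0}(q+1+l+j\kappa)^{-3}$.

Now let $n\to\infty$ with $s$ fixed, so that $4n\theta\to\sqrt s$. By (\ref{norm}) and (\ref{G}),
\[
 \frac{Z_{n,Q-q}}{Z_{n,Q}}\sim\frac{G_\beta(Q)}{G_\beta(Q-q)}\Big(\frac ne\Big)^{-qn}n^{\sigma(Q-q)-\sigma(Q)} .
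\]
Moreover $\sigma(Q)-\sigma(Q-q)=q(2Q+1-\kappa-q)/\beta$. So the powers of $n$ cancel, and the explicit terms in (\ref{unif_eq}) converge to the logarithm of
\begin{equation}\label{limit_terms}
 \mathcal M_{Q,q}(s):=\frac{G_\beta(Q)}{G_\beta(Q-q)}\,2^{-2qQ/\beta}
 \Big(\frac{\sqrt s}4\Big)^{\sigma(Q-q)-\sigma(Q)}e^{q\sqrt s}.
\end{equation}

\begin{corollary}\label{bound}
For $q<Q+1$, $p\geq0$ and all $s\geq0$,
\[
 \EE_n\big[\zeta(s)^q(1+X_1(s))^p\big]\leq Ce^{C\sqrt s}.
\]
\end{corollary}
\begin{proof}
By (\ref{conc}) it is enough to take $p=0$, and we may assume $q>0$. The average increases with $s$. We have just seen that it is bounded in $n$ at $s=1$. For $s\geq1$ its logarithmic derivative is $q\langle X_1\rangle/s\leq C/\sqrt s$.
\end{proof}

\section{Difference and Differential Equations}

\subsection{Difference Equations}
We assume that the positions and charges satisfy
\begin{equation}\label{hyp}
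 0\leq y_j\leq y_1=:s,\qquad q^*:=q_1+\sum_{j\geq2}\max(q_j,0)<Q+1 .
\end{equation}
Then $F\leq\zeta(s)^{q^*}$.

A \emph{monomial} is a product $X_{r_1}(w_1)\cdots X_{r_p}(w_p)$ with $p\geq0$ and $0\leq w_l\leq s$. We call $P$ \emph{admissible} if it is a finite linear combination of averages of monomials over $(w_1,\ldots,w_p)$. The averaging probability measures may depend on the positions, but not on $n$ or $q$. The coefficients are polynomials in $q$; they and the indices depend neither on $n$ nor on the positions. By Corollary \ref{bound} there is a $p_0>1$ such that every admissible $P$ satisfies
\begin{equation}\label{UI}
 \EE_n|FP|^{p_0}\leq Ce^{C\sqrt s}.
\end{equation}
Products of admissible statistics are admissible. So are the mixed sums
\begin{equation}\label{mixed}
 \sum_iu_i(w_1)\cdots u_i(w_r).
\end{equation}
To see this, note that $1/u_i(w)=1+\xi_i/w$. By Feynman's parameter formula, (\ref{mixed}) is therefore the average of $X_r(w)$, where $1/w=\sum_l\theta_l/w_l$ and $\theta$ is uniform on the simplex. (If some $w_l=0$, the sum vanishes.)

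We use the consistency of the inverse Laguerre ensembles, due to Assiotis and Najnudel \cite{AN21}. It states the following. Let $\lambda$ be distributed as ${\rm L}\beta{\rm E}_{n,Q}$, and let $(\alpha_1,\ldots,\alpha_n)$ be an independent Dirichlet vector with all parameters equal to $\kappa$. Then the reciprocals of the zeros of $\sum_i\alpha_i/(z-1/\lambda_i)$ are distributed as ${\rm L}\beta{\rm E}_{n-1,Q}$. In our notation this means that
\begin{equation}\label{corner}
 \zeta^-(y):=\zeta(\rho y)\Big(1-\sum_i\alpha_iu_i(\rho y)\Big),\qquad\rho:=\frac M{M-1},
\end{equation}
has the law of $\zeta$ at size $n-1$.

\begin{proposition}\label{diffeq}
Assume (\ref{hyp}). For each admissible $P$ there are admissible $P_2,P_3,\ldots$ such that, for every $J\geq2$,
\[
 \EE_{n-1}[FP]-\EE_n[FP]=\sum_{r=2}^{J-1}M^{-r}\EE_n[FP_r]+\OO(M^{-J}e^{C\sqrt s}).
\]
\end{proposition}
\begin{proof}
It is enough to treat a monomial, uniformly in its arguments. With $\vartheta=y\partial_y$ we have $\vartheta\log\zeta=X_1$ and $\vartheta u_i=u_i-u_i^2$. So $X_r$ is a fixed linear combination of $\vartheta\log\zeta,\ldots,\vartheta^r\log\zeta$, and conversely. Put $\eta=\log\zeta^--\log\zeta$. Replacing $\zeta$ by $\zeta^-$ multiplies $F$ by $\exp\sum_jq_j\eta(y_j)$, and adds to $X_r(w)$ a fixed linear combination of the $\vartheta^l\eta(w)$. Denote the resulting value of $FP$ by $(FP)^-$.

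Put
\[
 Y_r(y)=\sum_i\alpha_iu_i(y)^r,\qquad X=X_1(s),\qquad\varepsilon=Y_1(s)+(1+X)/M .
\]
On the event $\mathcal G=\{X\leq n^{1/4},\ \max_i\alpha_i\leq n^{-1/2}\}$ we have $\varepsilon=\OO(n^{-1/4})$. Expand the logarithm of (\ref{corner}) by Taylor's formula, in $\log\rho$ and in $Y_1$, using $u_i(\rho y)\leq\rho u_i(s)$ for $y\leq s$. On $\mathcal G$ this shows that $\vartheta^l\eta(y)$ equals, up to $\OO(\varepsilon^J)$, a fixed polynomial in the small quantities $1/M$, $X_r(y)/M$ and $Y_r(y)$. This polynomial has no constant term, and its linear part is
\begin{equation}\label{linear}
 \vartheta^l\big(X_1/M-Y_1\big).
\end{equation}
Expanding the exponential as well, we obtain on $\mathcal G$
\begin{equation}\label{taylor}
 (FP)^-=F(P+T)+\OO\big(F(1+X)^p\varepsilon^J\big).
\end{equation}
Here $T$ is a polynomial without constant term in the same small quantities, with admissible coefficients.

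Minkowski's inequality bounds the $\alpha$-average of $Y_1(s)^J$ by $X^J\EE\alpha_1^J=\OO((X/n)^J)$. So by Corollary \ref{bound} the remainder in (\ref{taylor}) has expectation $\OO(M^{-J}e^{C\sqrt s})$. By (\ref{conc}) with $q=0$ and Markov's inequality, the complement of $\mathcal G$ has probability
\[
 \OO\big(n^{-L/4}(1+s)^{L/2}+n^{1-L/2}\big)
\]
for every $L$. We have $Y_r\leq1$, and (\ref{UI}) holds at both sizes $n-1$ and $n$. So H\"older's inequality shows that this complement contributes $\OO(M^{-J}e^{C\sqrt s})$ to the expectations of $(FP)^-$ and of $F(P+T)$.

It remains to average $T$ over $\alpha$. The Dirichlet moments give
\[
 \EE\prod_{j=1}^l\Big(\sum_i\alpha_if_j(i)\Big)
 =\frac1{(\kappa n)_l}\sum_{\pi}\prod_{B\in\pi}\Big(\kappa\,(|B|-1)!\sum_i\prod_{j\in B}f_j(i)\Big),
\]
where $\pi$ runs over the set partitions of $\{1,\ldots,l\}$ and $(\cdot)_l$ is the Pochhammer symbol. By (\ref{mixed}), a product of $l$ factors $Y_r(w)$ thus averages to $1/(\kappa n)_l$ times an admissible statistic. We expand $1/(\kappa n)_l$ in powers of $1/M$. No term of order $M^{-1}$ remains, because (\ref{linear}) averages to $(1/M-1/n)\vartheta^lX_1$.
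\end{proof}

\subsection{Differential Equations}
When all charges equal $-\kappa$, the average satisfies a closed equation, of the kind found by Kaneko \cite{Ka}. With $\partial_j=\partial/\partial y_j$ put
\begin{equation}\label{P}
 \cP:=y_1\partial_1^2-Q\partial_1+\kappa\sum_{j=2}^m\frac{y_j}{y_1-y_j}(\partial_1-\partial_j)-\frac{\kappa^2}4 .
\end{equation}

\begin{proposition}\label{pde}
If $q_1=\cdots=q_m=-\kappa$, then
\begin{equation}\label{pde_eq}
 \cP\Psi_n=\epsilon\,\kappa y_1\Psi_n,\qquad\epsilon:=\frac{\kappa}{64M^2}.
\end{equation}
\end{proposition}
\begin{proof}
Put $g_j=\sum_i(\xi_i+y_j)^{-1}$ and $\tilde g=\sum_i(\xi_i+y_1)^{-2}$. Integration by parts along $\sum_i\xi_i(\xi_i+y_1)^{-1}\partial/\partial\xi_i$ gives
\[
 \EE_n\Big[F\Big(y_1(\kappa g_1^2+\tilde g)+(Q+\kappa\tau y_1)g_1-\kappa\tau n
 +\kappa\sum_{j\geq2}y_j\frac{g_j-g_1}{y_1-y_j}\Big)\Big]=0 .
\]
Now $\partial_jF=-\kappa g_jF$ and $\partial_1^2F=\kappa(\kappa g_1^2+\tilde g)F$. Hence $\EE_nF$ is annihilated by
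\[
 \cP+\kappa^2/4-\kappa\tau y_1\partial_1-\kappa^2\tau n .
\]
Substitute $\EE_nF=e^{\kappa\tau\sum_jy_j/2}\Psi_n$ and use $\tau(n+Q/\beta)=1/4$.
\end{proof}

The size enters (\ref{pde_eq}) only through $M^{-2}$. To exploit this we need uniqueness for the limiting equation. Related linear equations were used by Bourgade and Huang \cite{BH} to characterise the bulk and soft edge processes for rational $\beta$. At the hard edge a maximum principle is available for every $\beta$.

\begin{lemma}\label{maxp}
Let $g$ be real, symmetric, continuous on $[0,\infty)^m$ and smooth in the interior. Suppose that $g$ vanishes on the boundary and at infinity, and that $\cP g=0$ where the $y_j$ are positive and distinct. Then $g=0$.
\end{lemma}
\begin{proof}
By symmetry, $(\partial_1-\partial_j)g/(y_1-y_j)$ extends continuously to $y_1=y_j$, with the value $\frac12(\partial_1-\partial_j)^2g$. So the equation holds throughout the interior. At a positive maximum the gradient vanishes and the Hessian is non-positive, which gives $\cP g\leq-\kappa^2g/4<0$. Hence $g\leq0$. The same argument applies to $-g$.
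\end{proof}

\subsection{Formal Solution by Differential Operators}
We next construct a formal solution of (\ref{pde_eq}) out of any solution of $\cP g=0$. For general charges put $q_0:=Q-\sum_{j\geq1}q_j$ and $\Lambda:=-\kappa/4$. Take distinct real $z_0,\ldots,z_m$, with $z_0$ the largest, and let $y_j=z_0-z_j$. To a function $g(y)$ associate
\begin{equation}\label{sharp}
 g^\sharp(z):=e^{\Lambda z_0}\,\Pi(z)\,g(y),\qquad
 \Pi(z):=\prod_{0\leq i<j\leq m}|z_i-z_j|^{q_iq_j/\beta}.
\end{equation}
The operators
\[
 L_r:=\sum_{j=0}^m\Big(z_j^{r+1}\partial_{z_j}+(r+1)h(q_j)z_j^r\Big),\qquad r\geq-1,
\]
satisfy $[L_r,L_l]=(l-r)L_{r+l}$. The functions $g^\sharp$ are exactly the solutions of $L_{-1}f=\Lambda f$.

For $r\geq0$ the operator $L_r$ is tangent to each hyperplane $z_j=0$. On $z_0=0$, the conjugate $\Pi^{-1}L_r\Pi$ becomes
\begin{equation}\label{Lhat}
 \hat L_r:=(-1)^r\Big(\sum_{j=1}^my_j^{r+1}\partial_j+\frac1{2\beta}\sum_{l=0}^r\pi_l\pi_{r-l}
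 +\frac{(r+1)(2-\beta)}{2\beta}\pi_r\Big),
\end{equation}
where $\pi_0=Q$ and $\pi_l=\sum_{j\geq1}q_jy_j^l$ for $l\geq1$.

\begin{proposition}\label{vir}
There are non-commutative polynomials $T_0=1,T_1,T_2,\ldots$ in $L_0,L_1,\ldots$, depending only on $\beta$, with
\begin{equation}\label{T1}
 T_1(L)=\frac1{3\Lambda^2}\big(\Lambda L_1-L_0^2+L_0\big)
\end{equation}
and with the following properties for smooth $g$.
\begin{enumerate}
\item[(i)] For all charges, $T_j(L)g^\sharp=(T_j(\hat L)g)^\sharp$.
\item[(ii)] If $q_1=\cdots=q_m=-\kappa$ and $\cP g=0$, then $\cP\,T_j(\hat L)g=\kappa y_1T_{j-1}(\hat L)g$ for $j\geq1$.
\end{enumerate}
\end{proposition}

The proof uses the null vector operator of conformal field theory \cite{BPZ}. It expands one irregular vector of the Virasoro algebra in the module generated by another, as is done in \cite{GT,Na}. We include the details.

\begin{proof}
\emph{Step 1: a commutation relation.} Let $q_1=-\kappa$, and write $z=z_1$ and $h_1=h(-\kappa)=(3\kappa-2)/4$. For a function $\chi$ put
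\[
 L'[\chi]=\sum_{j\neq1}\big(\chi(z_j)\partial_{z_j}+h(q_j)\chi'(z_j)\big),
\]
and define
\[
 \cB:=\frac1\kappa\partial_z^2+L'\Big[x\mapsto\frac1{x-z}\Big].
\]
Differentiation and partial fractions show that $\cB$ annihilates the function $\Pi$. Hence
\[
 \Pi^{-1}\cB\,\Pi=\frac1\kappa\partial_z^2+\sum_{j\neq1}\frac1{z_j-z}\Big(\partial_{z_j}+\frac{q_j}\kappa\partial_z\Big).
\]
When $q_1=\cdots=q_m=-\kappa$, changing to the variables $y$ gives
\begin{equation}\label{BP}
 \kappa y_1\,\cB g^\sharp=(\cP g)^\sharp .
\end{equation}

Now let $\chi(x)=x^{r+1}$ with $r\geq0$. Since $1+2h_1=3\kappa/2$, we find
\[
 [\cB,L_r]=2\chi'(z)\cB+\tfrac32\chi''(z)\partial_z+\frac{h_1}\kappa\chi'''(z)+L'[\omega],
\]
where
\[
 \omega(x)=\frac{\chi'(x)-2\chi'(z)}{x-z}+\frac{\chi(x)-\chi(z)}{(x-z)^2}
 =\sum_{l=2}^{r+1}(r+l)z^{l-2}x^{r-l+1}.
\]
We have $\omega(z)=\frac32\chi''(z)$ and $\omega'(z)=\frac23\chi'''(z)$. So with $\gamma:=h_1(1/\kappa-2/3)$,
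\begin{equation}\label{comm}
 \cB L_r=\big(L_r+2(r+1)z^r\big)\cB+\sum_{l=2}^{r+1}(r+l)z^{l-2}L_{r-l}+\gamma(r^3-r)z^{r-2}.
\end{equation}

\emph{Step 2: reduction to algebra.} Consider the Virasoro algebra
\[
 [\ell_r,\ell_l]=(l-r)\ell_{r+l}+\gamma(l^3-l)\delta_{r+l,0},\qquad r,l\in\mathbb Z .
\]
For $l\geq1$ put $e_l:=\ell_{-l}-\Lambda\delta_{l,1}$. Let $V$ be the module generated by a vector $v_0$ subject only to the relations $e_lv_0=0$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in $\ell_0,\ell_1,\ldots$, applied to $v_0$, form a basis of $V$.

Define a linear map $\Phi$ on $V$ by
\[
 \Phi(\ell_{r_1}\cdots\ell_{r_p}v_0)=L_{r_1}\cdots L_{r_p}g^\sharp,\qquad r_1,\ldots,r_p\geq0 .
\]
Then $\Phi\ell_r=L_r\Phi$ for all $r\geq-1$. If $q_1=-\kappa$ and $\cB g^\sharp=0$, we claim that
\begin{equation}\label{BPhi}
 \cB\,\Phi(v)=\sum_{l\geq2}z^{l-2}\Phi(\ell_{-l}v),\qquad v\in V,
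\end{equation}
where the sum is finite. This holds for $v_0$. If it holds for $v$, then for $r\geq0$ the relation (\ref{comm}) gives
\[
 \cB\,\Phi(\ell_rv)=\sum_{l\geq2}z^{l-2}\Phi\Big(\big(\ell_r\ell_{-l}+(r+l)\ell_{r-l}+\gamma(r^3-r)\delta_{r,l}\big)v\Big).
\]
This is (\ref{BPhi}) for $\ell_rv$, and the claim follows by induction.

It now suffices to find $v_1,v_2,\ldots\in V$ with
\begin{equation}\label{vj}
 e_lv_j=\delta_{l,2}\,v_{j-1},\qquad l\geq1,
\end{equation}
and to define $T_j$ by $v_j=T_j(\ell)v_0$. Indeed, the case $l=1$ shows that $T_j(L)g^\sharp$ is again of the form (\ref{sharp}), and restriction to $z_0=0$ then gives (i). The cases $l\geq2$, together with (\ref{BP}) and (\ref{BPhi}), give (ii). For $j=1$ the system is solved by (\ref{T1}), because
\[
 e_1\ell_1v_0=2\ell_0v_0,\qquad e_1(\ell_0^2-\ell_0)v_0=2\Lambda\ell_0v_0,\qquad e_2\ell_1v_0=3\Lambda v_0 ,
\]
and the remaining terms vanish.

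\emph{Step 3: solvability.} Give $\ell_r$, $r\geq0$, the degree $2r+1$. Let $V_d$ be the span of the basis vectors of degree at most $d$, so that $V_d=0$ for $d<0$. Commutators lower the degree. The associated graded space is therefore a polynomial ring in variables $t_0,t_1,\ldots$.

The operator $e_l$ maps $V_d$ into $V_{d-2l+1}$, and it acts on the graded space as $(2l-1)\Lambda\,\partial/\partial t_{l-1}$. This follows by induction on the length of a monomial from
\[
 e_l\ell_rv=\ell_re_lv+[\ell_{-l},\ell_r]v .
\]
Indeed, for $v\in V_d$ the last term equals $(2l-1)\Lambda\delta_{r,l-1}v$ modulo $V_{d+2(r-l)+1}$.

Call a finitely supported sequence $(f_l)_{l\geq1}$ in $V$ \emph{compatible} if
\[
 e_if_l-e_lf_i=(i-l)f_{i+l}\qquad\text{for all }i,l .
\]
Each sequence $(e_lv)_{l\geq1}$ is compatible. We prove the converse by induction on an integer $d$ such that $f_l\in V_{d-2l+1}$ for all $l$. If $d\leq0$, all $f_l$ vanish. Otherwise let $\bar f_l$ be the component of $f_l$ of degree $d-2l+1$. The right side of the compatibility relation has lower degree than the left. So the polynomial one-form
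\[
 \sum_l\frac{\bar f_l}{(2l-1)\Lambda}\,dt_{l-1}
\]
is closed. It is therefore the differential of a homogeneous polynomial of degree $d$. Lift this polynomial to $v\in V_d$. The induction hypothesis then applies to $(f_l-e_lv)_l$.

Finally, the sequence $f_l=\delta_{l,2}v_{j-1}$ is compatible, since $e_lv_{j-1}=0$ for $l\neq2$. So (\ref{vj}) can be solved for each $j$ in turn.
\end{proof}

\section{Hard Edge Scaling}

\subsection{The Limiting Averages}
Let $b$ be a standard Brownian motion and put
\[
 B(t):=\frac{2(Q+1)}\beta\,t+\frac2{\sqrt\beta}\,b(t).
\]
Consider the integral operator on $L^2((0,\infty),e^{-B(t)}dt)$ with kernel $\int_0^{\min(t,t')}e^{B(u)-u}du$. Ram\'irez and Rider \cite{RR} proved that it is almost surely positive and of trace class. They also proved that the ordered points $\xi_1<\xi_2<\cdots$ of ${\rm L}\beta{\rm E}_{n,Q}$ converge, in finite dimensional distributions, to four times the reciprocals of its eigenvalues.

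We write $\EE$ for the average over these limiting points, keep the notation (\ref{zeta}), and put $\Psi(y;q):=\EE F$. The function $\zeta$ is now a Fredholm determinant, and its series is
\begin{equation}\label{BM}
 \zeta(y)=1+\sum_{l\geq1}\Big(\frac y4\Big)^l\int_{0<t_1<\cdots<t_{2l}}
 \prod_{i=1}^le^{-t_{2i-1}+B(t_{2i-1})-B(t_{2i})}\,dt .
\end{equation}

\begin{proposition}\label{limit}
Under (\ref{hyp}), $\EE_n[FP]\to\EE[FP]$ for every admissible $P$. For $q<Q+1$, $p\geq1$ and $s\geq1$,
\begin{gather}
 \EE\,\zeta(s)^q=\mathcal M_{Q,q}(s)\big(1+\OO(s^{-1/2})\big),\label{mom}\\
 \EE\big[\zeta(s)^q\,|X_1(s)-\tfrac12\sqrt s|^p\big]\leq C\,\EE\,\zeta(s)^q .\label{conc_lim}
\end{gather}
\end{proposition}
\begin{proof}
We have $\#\{i:\xi_i\leq K\}\leq2X_1(K)$ and $\sum_{\xi_i>K}1/\xi_i\leq2X_1(K)/K$. Also $\EE_nX_1(K)\leq\sqrt K+C$. So $\sum_{i>K}1/\xi_i\to0$ in probability as $K\to\infty$, uniformly in $n$. It follows that the sequence $(1/\xi_i)$ converges in distribution in $\ell^1$. The statistic $FP$ is a continuous function of this sequence, and it is uniformly integrable by (\ref{UI}). This proves the first claim. The other two follow by letting $n\to\infty$ in (\ref{unif_eq}) and in (\ref{conc}) for even $p$, since $\mu\to\sqrt s/2$.
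\end{proof}

\subsection{Expansion to All Orders}

\begin{lemma}\label{exist}
Assume (\ref{hyp}). For each admissible $P$ there are admissible $\hat P_0=P,\hat P_1,\ldots$ such that, for every $J\geq0$,
\[
 \EE_n[FP]=\sum_{r<J}M^{-r}\EE[F\hat P_r]+\OO(M^{-J}e^{C\sqrt s}).
\]
\end{lemma}
\begin{proof}
We use induction on $J$, for all $P$ at once. The case $J=0$ is (\ref{UI}). Insert the statement for $J$ into Proposition \ref{diffeq}. This gives
\[
 \EE_{n-1}[FP]-\EE_n[FP]=\sum_{r=2}^{J+1}M^{-r}\EE[F\tilde P_r]+\OO(M^{-J-2}e^{C\sqrt s})
\]
with admissible $\tilde P_r$. Sum this over all sizes greater than $n$, and use Proposition \ref{limit}. By the Euler--Maclaurin formula, $\sum_{l\geq1}(M+l)^{-r}$ has an expansion in powers of $1/M$ starting at $M^{1-r}$. This gives the statement for $J+1$.
\end{proof}

Let $\nu_j$ be the number obtained from $T_j$ by setting $L_0=h(Q)$ and $L_r=0$ for $r\geq1$. With $\epsilon$ as in (\ref{pde_eq}), define functions $\phi_r(y;q)$ by the formal identity
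\begin{equation}\label{phi}
 \sum_{r\geq0}M^{-r}\phi_r=\Big(\sum_{j\geq0}\epsilon^j\nu_j\Big)^{-1}\sum_{j\geq0}\epsilon^j\,T_j(\hat L)\Psi .
\end{equation}
Only even powers of $M$ occur here.

\begin{proposition}\label{ident}
Assume (\ref{hyp}), with $0<y_j<y_1$ for $j\geq2$. Then for every $J$,
\[
 \Psi_n=\sum_{r<J}M^{-r}\phi_r+\OO\big(M^{-J}e^{C\sqrt s+Cs/M}\big).
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{exist} with $P=1$ and expand the exponential in (\ref{Psi}). Under (\ref{hyp}) this gives an expansion of $\Psi_n$ with the stated remainder and with certain coefficients $\psi_r$. We must show that $\psi_r=\phi_r$. Both are finite sums of terms
\begin{equation}\label{class}
 (\text{polynomial in }y)\times\EE[FP],\qquad P\text{ admissible}.
\end{equation}
For $\phi_r$ this follows by differentiating under the expectation, since every product of the operators $y_j\partial_j$ multiplies $F$ by an admissible statistic.

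\emph{Step 1: all charges equal to $-\kappa$.} After relabelling, (\ref{hyp}) holds on all of $[0,\infty)^m$. The expansion of $\Psi_n$ is locally uniform there, so each $\psi_r$ is symmetric and continuous. By Lemma \ref{exist}, every derivative of $\Psi_n$ also has a locally uniform expansion in the interior. So the $\psi_r$ are smooth there, and the expansion may be differentiated term by term. Thus $\sum_rM^{-r}\psi_r$ is a formal solution of (\ref{pde_eq}). In particular $\cP\Psi=0$. By Proposition \ref{vir}(ii), the series (\ref{phi}) is then a formal solution too. Its coefficients are also symmetric, smooth in the interior and, by dominated convergence, continuous up to the boundary.

Setting $y_m=0$ in $\psi_r$ or $\phi_r$ gives the same function with $m-1$ positions. For $\psi_r$ this is inherited from $\Psi_n$, and for $\phi_r$ it follows from (\ref{Lhat}). For $m=0$ we have $\hat L_r=h(Q)\delta_{r,0}$, and so $\psi_r=\phi_r=\delta_{r,0}$. Finally $F\leq\zeta(s)^{-\kappa}$ with $s=\max_jy_j$. So by (\ref{mom}) and (\ref{conc_lim}), every term (\ref{class}) tends to zero at infinity.

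We now use induction on $r$, and for fixed $r$ induction on $m$. The first shows that $\cP(\psi_r-\phi_r)=0$. The second shows that $\psi_r-\phi_r$ vanishes on the boundary. Lemma \ref{maxp} gives $\psi_r=\phi_r$.

\emph{Step 2: general charges.} For negative charges, two coincident positions may be replaced by one position carrying the sum of their charges. This does not change $\Psi_n$, and so it does not change $\psi_r$. By (\ref{Lhat}) it does not change $\phi_r$ either. Step 1 therefore gives $\psi_r=\phi_r$ whenever every $q_j$ lies in $\{-\kappa,-2\kappa,\ldots\}$.

Fix the positions. The terms (\ref{class}) are analytic in $q$ on the convex domain $({\rm Re}\,q)^*<Q+1$. This domain contains the set where all ${\rm Re}\,q_j\leq0$. There $|F|\leq1$, so these terms grow at most polynomially in $q$. By Carlson's theorem, a polynomially bounded analytic function on the left half plane which vanishes at $-\kappa,-2\kappa,\ldots$ is identically zero. Applying this to one charge at a time, and continuing analytically, we obtain $\psi_r=\phi_r$ on the whole domain.
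\end{proof}

\subsection{The Distributions}
We can now prove the main result on the scaling limit.

\begin{proposition}\label{main}
Let $\beta>0$, $a>-1$ and $k\geq1$. The joint p.d.f.\ of the $k$ smallest eigenvalues at the hard edge is
\begin{equation}\label{pk}
 p_k(x)=c_kW_k(x)e^{-\beta x_k/8}\,\EE\Big[\zeta(x_k)^a\prod_{j=1}^{k-1}\zeta(x_k-x_j)^\beta\Big],
\end{equation}
where $\zeta$ is given by (\ref{BM}) with $Q=a+k\beta$. There are polynomials $\cD_0=1,\cD_1,\cD_2,\ldots$ in the operators $D_0,D_1,\ldots$ such that, for every $J\geq1$ and all large $N$,
\begin{equation}\label{main_exp}
 p_{N,k}(x)=\sum_{j=0}^{J-1}M^{-2j}\,\cD_jp_k(x)+\OO\big(M^{-2J}W_k(x)e^{-\beta x_k/16}\big),
\end{equation}
uniformly on $0<x_1<\cdots<x_k$. In particular the expansion holds in total variation. The operator $\cD_1$ is given by (\ref{D1}).
\end{proposition}
\begin{proof}
In (\ref{sharp}) take $m=k$ and
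\[
 (z_0,z_1,\ldots,z_k)=(x_k,0,x_1,\ldots,x_{k-1}),\qquad(q_0,q_1,\ldots,q_k)=(\beta,a,\beta,\ldots,\beta).
\]
Then $\Pi=W_k$, and (\ref{pNk}) says that $p_{N,k}=c_{N,k}\Psi_n^\sharp$. Condition (\ref{hyp}) holds with $s=x_k$ and $q^*=Q-\beta$. Since $h(\beta)=1$, the restriction of $L_r$ to $z_1=0$ is $D_r+h(a)\delta_{r,0}$. Propositions \ref{ident} and \ref{vir}(i) therefore give (\ref{pk}) and (\ref{main_exp}), with
\[
 \sum_jM^{-2j}\cD_j=\frac{c_{N,k}}{c_k}\Big(\sum_j\epsilon^j\nu_j\Big)^{-1}
 \sum_j\epsilon^j\,T_j(D_0+h(a),D_1,D_2,\ldots).
\]
Here $c_{N,k}$ stands for its asymptotic series. The remainder has the stated form because $e^{-\beta s/8+C\sqrt s+Cs/M}=\OO(e^{-\beta s/16})$ for large $N$.

Finally $\epsilon/(3\Lambda^2)=1/(6\beta M^2)$. So (\ref{cNk}) and (\ref{T1}) give
\[
 6\beta\,\cD_1=\big(H(a)-H(Q)\big)+H(Q)+\Lambda D_1-(D_0+h(a))^2+D_0+h(a),
\]
which is (\ref{D1}).
\end{proof}

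\begin{corollary}\label{spacing}
The p.d.f.\ of the $k$-th spacing at the hard edge is given by (\ref{Ak}). For every $J\geq1$, uniformly in $z>0$,
\begin{multline*}
 A_{N,k}(z)=\sum_{j=0}^{J-1}M^{-2j}\int_{0<x_1<\cdots<x_k}(\cD_jp_{k+1})(x,x_k+z)\,dx\\
 +\OO\big(M^{-2J}z^{\min(\beta,\,a+k\beta)}e^{-\beta z/20}\big).
\end{multline*}
\end{corollary}
\begin{proof}
Integrate (\ref{main_exp}) for $k+1$ points, using the inequality
$W_{k+1}(x,x_k+z)\leq W_k(x)z^\beta(x_k+z)^{a+(k-1)\beta}$.
\end{proof}

\begin{corollary}
For every $k\geq0$, uniformly in $s>0$,
\[
 E_N(k;s)=E(k;s)-\frac1{6\beta M^2}\Big(s^2\frac{d^2}{ds^2}+\Big(2h(a)s+\frac\beta8s^2\Big)\frac d{ds}\Big)E(k;s)+\OO(M^{-4}).
\]
\end{corollary}
\begin{proof}
Let $f$ be a product of operators $D_r$ applied to $p_k$. The vector field $\sum_ix_i^{r+1}\partial/\partial x_i$ multiplies $W_k$, and each position $y_j$, by a polynomial. So $f$ and $D_rf$ are $\OO(W_k)$ on bounded sets. The flow of this field preserves positivity and order. Changing variables along it gives
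\[
 \int_{x_k<s}D_rf\,dx=s^{r+1}\frac d{ds}\int_{x_k<s}f\,dx .
\]
Integrating (\ref{main_exp}) thus proves the stated formula for $\Pr(x_k<s)$. Now use $E_N(k;s)=\Pr(x_k<s)-\Pr(x_{k+1}<s)$, with $x_0=0$.
\end{proof}

\begin{remark}
The rate $M^{-2}$ in (\ref{main_exp}) cannot be improved in general. Indeed $p_{N,k}/W_k\to c_{N,k}$ as $x\to0$, and the correction in (\ref{cNk}) is non-zero if, for example, $a\geq0$ and $k\geq2$.
\end{remark}

\begin{remark}
The proof of Proposition \ref{ident} characterises the average in (\ref{Ak}) without reference to probability. For charges $-\kappa$, the function $\Psi$ is the unique smooth symmetric solution of $\cP\Psi=0$ which vanishes at infinity and whose boundary values are given by the solution with one variable fewer. The recursion starts from $\Psi=1$ for $m=0$. For other charges, $\Psi$ is the analytic continuation of the unique polynomially bounded interpolation of these values. A formula analogous to (\ref{pk}), for the correlation functions in the bulk, is due to Assiotis and Najnudel \cite{AN26}.
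\end{remark}

\section{Analytical Studies at the Hard Edge}

\subsection{Large Spacings and Large Gaps}
All the asymptotic forms below involve the function
\begin{equation}\label{calE}
 \cE_q(s):=e^{-\beta s/8}\mathcal M_{q,q}(s)
 =2^{q(1-\kappa)/\kappa}\,G_\beta(q)\,s^{-\sigma(q)/2}\,e^{-\beta s/8+q\sqrt s}.
\end{equation}
In this section $\langle f\rangle=\EE[\zeta(s)^qf]/\EE\,\zeta(s)^q$, with $q<Q+1$. We also put
\[
 K:=\prod_{j=1}^k\Big(\frac{\zeta(s-x_j)}{\zeta(s)}\Big)^\beta
 =\prod_{j=1}^k\prod_i\Big(1-\frac{x_j}su_i(s)\Big)^\beta .
\]

\begin{lemma}\label{ratio}
Let $s\geq1$, $0\leq x_1\leq\cdots\leq x_k\leq s$ and $v=s^{-1/2}\sum_jx_j$. For every $L>0$,
\[
 \langle K\rangle=e^{-\kappa v}+\OO\big(s^{-1/2}e^{-\kappa v/4}+s^{-L}\big).
\]
\end{lemma}
\begin{proof}
Write $X=X_1(s)$ and $K_0=e^{-\beta vX/\sqrt s}$, so that $0\leq K\leq K_0\leq1$. By (\ref{conc_lim}) we may restrict to the event $|X-\sqrt s/2|\leq\sqrt s/4$, at a cost $\OO(s^{-L})$. On this event $K_0\leq e^{-\kappa v/2}$.

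If $x_k>s/2$, then $v>\sqrt s/2$, and both $K$ and $e^{-\kappa v}$ are absorbed in the error term. If $x_k\leq s/2$, then $K\geq K_0(1-\beta v^2X/s)$. Hence
\[
 |K-e^{-\kappa v}|\leq Cs^{-1/2}e^{-\kappa v/2}\big(v^2+v\,|X-\tfrac12\sqrt s|\big).
\]
We average this bound using (\ref{conc_lim}).
\end{proof}

\begin{proposition}\label{tailA}
Let $\beta>0$, $a>-1$ and $k\geq1$. As $z\to\infty$,
\begin{equation}\label{tailA_eq}
 A_k(z)=C_k\,\cE_{a+k\beta}(z)\big(1+\OO(z^{-1/2})\big),
\end{equation}
where
\[
 C_k=\frac{\kappa^{d_k+1}\Gamma(d_k+1)}4\prod_{j=0}^{k-1}
 \frac{\Gamma(1+j\kappa)\,\Gamma((j+1)\kappa)}{\Gamma(a+1+(k+j)\kappa)\,\Gamma(a+2+(k+j-1)\kappa)} .
\]
\end{proposition}
\begin{proof}
Take $q=a+k\beta$, $Q=q+\beta$ and $s=z+x_k$. The integrand of (\ref{Ak}), including the constant, is
\[
 W_k(x)\cdot c_{k+1}s^qe^{-\beta s/8}\,\EE\,\zeta(s)^q\cdot\langle K\rangle\prod_j(1-x_j/s)^\beta .
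\]
We have $\sigma(Q)-\sigma(\beta)=\sigma(q)+2q$. By (\ref{defs}) and (\ref{Grec}),
\[
 \frac{c_{k+1}}{c_k}=\frac{(\kappa^2/4)^{q+1}\Gamma(\kappa)}{\Gamma(q+1)\Gamma(q+1+\kappa)},\qquad
 \frac{G_\beta(q+\beta)}{G_\beta(\beta)G_\beta(q)}=\frac{\Gamma(q+1)\Gamma(q+1+\kappa)}{\kappa^{2q}\,\Gamma(1+\kappa)} .
\]
So (\ref{mom}) shows that the middle factor is $\frac\kappa4c_k\,\cE_q(s)(1+\OO(z^{-1/2}))$. For $z\geq1$,
\[
 \cE_q(s)=\cE_q(z)\exp\big(-\beta x_k/8+\OO(x_k/\sqrt z)\big).
\]
By Lemma \ref{ratio} the last factor is $1+\OO((1+x_k)/\sqrt z)$. For large $z$ the integrand is therefore
\[
 \tfrac\kappa4c_k\,\cE_q(z)\,W_k(x)\big(e^{-\beta x_k/8}+\OO(z^{-1/2}e^{-\beta x_k/16})\big),
\]
uniformly in $x$. Homogeneity and the Selberg integral give
\begin{multline*}
 \int_{0<x_1<\cdots<x_k}W_k(x)e^{-\beta x_k/8}dx\\
 =\Big(\frac4\kappa\Big)^{d_k}\Gamma(d_k+1)\prod_{j=0}^{k-1}
 \frac{\Gamma(a+1+j\kappa)\Gamma(1+j\kappa)\Gamma((j+1)\kappa)}{\Gamma(a+2+(k+j-1)\kappa)\Gamma(\kappa)} .
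\end{multline*}
Multiplying by $\kappa c_k/4$ gives $C_k$.
\end{proof}

\begin{proposition}\label{tailE}
Let $\beta>0$, $a>-1$ and $k\geq0$. As $s\to\infty$,
\begin{equation}\label{tailE_eq}
 E(k;s)=\Big(\frac{\kappa\sqrt s}4\Big)^{d_k}\prod_{j=0}^{k-1}\frac{\Gamma((j+1)\kappa)}{\Gamma(a+1+(k+j)\kappa)}\;
 \cE_{a+k\beta}(s)\big(1+\OO(s^{-1/2})\big).
\end{equation}
\end{proposition}
\begin{proof}
Take $q=Q=a+k\beta$. By Proposition \ref{limit} and dominated convergence, the limit of (\ref{ENk}) is
\[
 E(k;s)=c_ke^{-\beta s/8}\,\EE\,\zeta(s)^Q\int_{0<x_1<\cdots<x_k<s}W_k(x)\langle K\rangle\,dx .
\]
Apply Lemma \ref{ratio} with $L$ large, and scale $x$ by $\sqrt s$. The integral becomes
\[
 s^{d_k/2}\,\frac{Z_{k,a}}{k!}\big(1+\OO(s^{-1/2})\big).
\]
The result now follows from (\ref{norm}) and (\ref{mom}).
\end{proof}

\begin{remark}
The case $k=0$ determines the constant of \cite{RRZ}. In that paper our $a$ is denoted $\gamma$ and the variable is $s/4$, so the constant equals
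\[
 2^{-\gamma(\gamma+\kappa-1)/\beta}\,G_\beta(\gamma).
\]
For integer $a$, (\ref{Grec}) gives $G_\beta(a)=(2\pi)^{-a/2}\prod_{j=1}^a\Gamma(2j/\beta)$, and we recover the constant of \cite{Fo94}. Dividing (\ref{tailE_eq}) by its case $k=0$ proves Conjecture 1 of \cite{Fo13}, including its error term. There our $a$ is written $\beta a/2$. The constant in that conjecture is displayed for integer $k\beta$, and it is recovered from the first recurrence in (\ref{Grec}).
\end{remark}

\subsection{Special Case $\beta=2$}
For $\beta=2$, the integrand of \cite[Prop.~5.8]{FW} is $p_2(s-z,s)$, written in terms of a Painlev\'e III$'$ transcendent and its Lax pair. Proposition \ref{main} shows that every finite size correction to the first spacing is obtained by differentiating this one function. No further transcendent is needed at any order.

For $k=1$ we have $C_1=1/(4\Gamma(a+2))$ and $\sigma(q)=q^2/2$. So (\ref{tailA_eq}) reduces to (\ref{tail2}). The power of $z$ stated in \cite[\S6]{FW} is $-1/2-a^2/4$, which agrees with (\ref{tail2}) only for $a=-1/2$. As a check, take the exact evaluation for $a=0$ from \cite[\S5]{FW},
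\[
 A_1(z)=\tfrac14e^{-z/4}\big(I_2(\sqrt z)^2-I_1(\sqrt z)I_3(\sqrt z)\big).
\]
The large argument expansion of the Bessel functions gives $A_1(z)\sim e^{-z/4+2\sqrt z}/(8\pi z)$. This agrees with both the power and the constant in (\ref{tail2}).

\end{document}
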